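\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\setF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}

\title[Shifted Hankel determinants]{Shifted Hankel determinants via a single change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Yang recently expressed the shifted Hankel determinants
$H_n^{(1)}(F)$, $H_n^{(2)}(F)$ and $H_n^{(-1)}(F)$ of an arbitrary
power series $F$ through its Hankel continued fraction.
We give one short, self-contained proof of their three theorems.
Each of these determinants is, up to sign, that of a Hankel matrix
bordered by one or two rows. After a unitriangular change of columns,
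the Hankel rows can be removed one at a time, and a determinant of order
$1$ or $2$ remains. The same argument applies to every shift.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Hankel determinants and continued fractions}

Fix a field $\setF$ and a nonzero power series
$F(x)=\sum_{i\ge0}a_ix^i$ over $\setF$, and put $a_i=0$ for $i<0$.
For $n\ge0$ and $r\in\mathbb Z$, the {\it $r$-shifted Hankel
determinant} of order $n$ is
\[
H_n^{(r)}=H_n^{(r)}(F):=\det(a_{r+i+m})_{0\le i,m\le n-1}.
\]
An empty determinant equals $1$, and $H_n$ stands for $H_n^{(0)}$.

If no $H_n$ is zero, then $F$ has a Jacobi continued fraction, whose
coefficients give $H_n$, $H_n^{(1)}$ and $H_n^{(2)}$ by classical
formulas; see Krattenthaler \cite[Theorem 29]{Kratt2005}.
In general, one uses instead the Hankel continued fraction of Han
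\cite{Han2016}, which is a form of the P-fraction of Magnus
\cite{Magnus1962}.

\subsection{Hankel continued fractions}

Start with $F_0=F$. If $F_j\neq0$, let $v_jx^{k_j}$ be its lowest term.
Cutting the series $v_jx^{k_j}/F_j$ after degree $k_j+1$, we obtain a
unique polynomial $u_{j+1}$ of degree at most $k_j$ and a unique power
series $F_{j+1}$ such that
\begin{equation}\label{eq:tail}
F_j(x)=\frac{v_jx^{k_j}}{1-u_{j+1}(x)x-x^{k_j+2}F_{j+1}(x)}.
\end{equation}
The iteration of \eqref{eq:tail} is the {\it Hankel continued fraction},
or {\it $H$-fraction}, of~$F$. We set
\[
s_j=\sum_{t<j}(k_t+1),\qquad
\epsilon_j=\sum_{t<j}\binom{k_t+1}{2},\qquad
V_j=v_0v_1\cdots v_j.
\]
If $F_J=0$ for some $J$, the fraction stops. In that case we put
$k_J=s_{J+1}=\infty$, restrict $j$ to $0\le j\le J$, and omit every
formula containing an infinite index. With this convention, finite and
infinite fractions are treated together, and each $n\ge0$ has a unique
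representation
\[
n=s_j+\ell,\qquad 0\le\ell\le k_j.
\]

It is known \cite{Roblet1994, Han2016} that
\begin{equation}\label{eq:H0}
H_{s_j}=(-1)^{\epsilon_j}\prod_{t<j}v_t^{\,s_j-s_t},\qquad
H_{s_j+\ell}=0\quad(1\le\ell\le k_j).
\end{equation}
We do not assume \eqref{eq:H0}; it will be reproved along the way.

\subsection{Overview of the results}

Han and Yang \cite{HY} found the analogues of \eqref{eq:H0} for the
shifts $1$, $2$ and $-1$. They gave two proofs, the shorter of which is
algebraic. In it, the shifts $\pm1$ are handled by three reduction lemmas
and a coupled induction over the tails $F_j$. The shift $2$ needs a
separate argument, which combines \eqref{eq:H0}, the result for the
shift $1$, the Desnanot--Jacobi identity and the inversion of the blocks
of a Gram matrix. Their other proof classifies families of
non-intersecting lattice paths.

We replace these steps by the evaluation of one bordered determinant
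(Theorem~\ref{th:border}). This takes a unitriangular change of columns,
followed by expansions along rows that contain a single nonzero entry.
The formulas for the three shifts, including the signs and the vanishing
statements, are then special cases. No result from the literature is
used in the proof. The ingredients that come from earlier work are
credited in Section~\ref{sec:remarks}.

\subsection{Organization of the paper}

Section~\ref{sec:main} contains the statements of the three theorems.
The bordered determinant is evaluated in Section~\ref{sec:border}, and
the theorems are deduced in Section~\ref{sec:proof}.
Section~\ref{sec:remarks} compares the argument with those of Han and
Yang, of Frobenius and of Cigler, and with Christoffel's formula.

\section{Main results}\label{sec:main}

The three theorems below are Theorems 2.1--2.3 of \cite{HY}. To shorten
them, we write $H_{s_j}$ for the signed product in \eqref{eq:H0}.

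Let $c_{j,i}$ be the coefficient of $x^i$ in $u_j(x)$, and let $d_{j+1}$
be that of $x^{k_j}$ in $1-u_{j+1}(x)x$. Thus $d_{j+1}=1$ if $k_j=0$, and
$d_{j+1}=-c_{j+1,k_j-1}$ otherwise. Let $(R_j)$ and $(E_j)$ be the
solutions of
\begin{equation}\label{eq:RE}
X_{j+1}=c_{j+1,k_j}X_j-v_jX_{j-1}\qquad(j\ge1)
\end{equation}
with $(R_0,R_1)=(1,c_{1,k_0})$ and $(E_0,E_1)=(0,1)$.

\subsection{The $1$-shifted and $2$-shifted Hankel determinants}

\begin{Theorem}[\cite{HY}]\label{th:1}
For $j\ge0$ we have
\[
H^{(1)}_{s_j}=(-1)^{s_j+j}H_{s_j}R_j,\qquad
H^{(1)}_{s_j+k_j}=(-1)^{\binom{k_j}{2}}V_j^{k_j}H^{(1)}_{s_j},
\]
and $H^{(1)}_{s_j+\ell}=0$ for $1\le\ell\le k_j-1$.
\end{Theorem}

\begin{Theorem}[\cite{HY}]\label{th:2}
Let $j\ge0$.

\smallskip
\noindent\textbf{(1)} If $k_j\ge1$, then
\begin{align}
H^{(2)}_{s_j}&=H_{s_j}R_j^2,\label{eq:2a}\\
H^{(2)}_{s_j+k_j-1}&=(-1)^{\binom{k_j-1}{2}}V_j^{k_j-1}H^{(2)}_{s_j},
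\label{eq:2b}\\
H^{(2)}_{s_j+k_j}&=c_{j+1,k_j-1}V_jH^{(2)}_{s_j+k_j-1}+\Delta_j,
\label{eq:2c}
\end{align}
where $\Delta_0=0$ and
$\Delta_j=(-1)^{\binom{k_j+1}{2}}V_j^{k_j+1}H^{(2)}_{s_{j-1}+k_{j-1}}$
for $j\ge1$.

\smallskip
\noindent\textbf{(2)} If $k_j=0$, then
\begin{equation}\label{eq:2d}
H^{(2)}_{s_j}=H_{s_j}\sum_{t=0}^{j}d_{t+1}R_t^2\,v_{t+1}\cdots v_j.
\end{equation}

\noindent\textbf{(3)} We have $H^{(2)}_{s_j+\ell}=0$ for
$1\le\ell\le k_j-2$.
\end{Theorem}

\subsection{Backward shifted Hankel determinants}

\begin{Theorem}[\cite{HY}]\label{th:-1}
For $j\ge0$ we have
\[
H^{(-1)}_{s_j+1}=(-1)^{s_j+j+1}v_0H_{s_j}E_j,\qquad
H^{(-1)}_{s_{j+1}}=(-1)^{\binom{k_j}{2}}V_j^{k_j}H^{(-1)}_{s_j+1},
\]
and $H^{(-1)}_{s_j+1+\ell}=0$ for $1\le\ell\le k_j-1$.
\end{Theorem}

Since $E_0=0$, the case $j=0$ says that $H^{(-1)}_n=0$ for
$1\le n\le s_1$.

\section{Bordered Hankel determinants}\label{sec:border}

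\subsection{The denominators of the convergents}

Put $z=1/x$. The polynomial
$\Theta_j(z):=z^{k_j+1}-z^{k_j}u_{j+1}(1/z)$ is monic of degree $k_j+1$,
with $\Theta_j(0)=-c_{j+1,k_j}$ and $\Theta_j'(0)=d_{j+1}$.
Let $(P_j)$ and $(N_j)$ be the sequences of polynomials that satisfy
\begin{equation}\label{eq:rec}
X_{j+1}=\Theta_jX_j-v_jX_{j-1}\qquad(j\ge0)
\end{equation}
with $(P_{-1},P_0)=(0,1)$ and $(N_{-1},N_0)=(-1,0)$.
Then $P_j$ is monic of degree $s_j$, and $N_1=v_0$.
Comparing \eqref{eq:rec} at $z=0$ with \eqref{eq:RE}, we find
\begin{equation}\label{eq:at0}
P_j(0)=(-1)^jR_j,\qquad N_j(0)=(-1)^{j+1}v_0E_j.
\end{equation}
Let $\cL$ be the linear form on $\setF[z,z^{-1}]$ with $\cL(z^i)=a_i$ for
all $i\in\mathbb Z$. The next lemma is classical.

\begin{Lemma}\label{lem:orth}
For $j\ge0$ we have
\[
\cL(z^iP_j)=
\begin{cases}
N_j(0)&\text{if $i=-1$},\\
0&\text{if $0\le i<s_j+k_j$},\\
V_j&\text{if $i=s_j+k_j$}.
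\end{cases}
\]
\end{Lemma}

\begin{proof}
In terms of $f_j:=z^{-1}F_j(1/z)$, equation \eqref{eq:tail} reads
$f_jf_{j+1}=\Theta_jf_j-v_j$. Multiplying by $f_0\cdots f_{j-1}$, we see
that the products $f_0\cdots f_j$ satisfy \eqref{eq:rec}, with the values
$1$ and $f_0$ at $j=-1$ and $j=0$. The same is true of $P_jf_0-N_j$.
Hence
\[
P_jf_0=N_j+f_0f_1\cdots f_j.
\]
The product on the right has highest term $V_jz^{-s_j-k_j-1}$, or is zero
if $k_j=\infty$. It remains to note that $\cL(z^iP_j)$ is the coefficient
of $z^{-i-1}$ in $P_jf_0$.
\end{proof}

\subsection{The change of basis}

Let $n,r\ge0$, and let $\lambda_1,\dots,\lambda_r$ be linear forms on
$\setF[z]$. To a polynomial $Q$ we attach the column
\[
\bigl(\cL(Q),\ \cL(zQ),\ \dots,\ \cL(z^{n-1}Q),\
\lambda_1(Q),\ \dots,\ \lambda_r(Q)\bigr)^{\mathsf T},
\]
whose rows are numbered from $0$. The {\it bordered Hankel determinant}
$D_n(\lambda_1,\dots,\lambda_r)$ is the determinant of the columns of
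$1,z,\dots,z^{n+r-1}$. We also define constants $\gamma_n$ by
$\gamma_0=1$ and
\begin{equation}\label{eq:gamma}
\gamma_{s_t+h+1}=(-1)^{k_t-h}\,V_t\,\gamma_{s_t+h}
\qquad(0\le h\le k_t<\infty).
\end{equation}

\begin{Theorem}\label{th:border}
Let $n=s_j+\ell$ with $0\le\ell\le k_j$. If $1\le\ell\le k_j-r$, then
$D_n(\lambda_1,\dots,\lambda_r)=0$. Otherwise
\[
D_n(\lambda_1,\dots,\lambda_r)
=\gamma_n\det\bigl(\lambda_\alpha(U_\beta)\bigr)_{1\le\alpha,\beta\le r},
\]
where $U_1,\dots,U_r$ are the first $r$ terms of the sequence
\[
P_j,\ zP_j,\ \dots,\ z^{k_j-\ell}P_j;\quad
P_{j+1},\ zP_{j+1},\ \dots,\ z^{k_{j+1}}P_{j+1};\quad P_{j+2},\ \dots
\]
\end{Theorem}

\begin{proof}
Call $P_t,zP_t,\dots,z^{k_t}P_t$ the {\it $t$-th block}. Written one
after the other, the blocks $t=0,1,\dots$ form a list of monic
polynomials of degrees $0,1,2,\dots$. So the determinant is unchanged if
we replace $1,z,\dots,z^{n+r-1}$ by the first $n+r$ members of this list.

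Call $s_t+k_t-e$ the {\it pivot} of $z^eP_t$. By Lemma~\ref{lem:orth},
the column of $z^eP_t$ has in row $i<n$ the entry $0$ if $i$ is less than
the pivot, and the entry $V_t$ if $i$ is the pivot. The pivots of a
finite block are $s_t+k_t,\dots,s_t+1,s_t$, in this order. Those of an
infinite block are all $\infty$.

Now expand the determinant along the rows $0,1,\dots,n-1$ in turn.
Suppose that we have reached row $i=s_t+h$, where $0\le h\le k_t$, and
that the columns deleted so far are those with pivot less than $i$.
The columns with pivot greater than $i$ have a zero in this row.
Therefore, if no column has pivot $i$, the determinant is zero.
Otherwise the row has the single nonzero entry $V_t$, in the column of
$z^{k_t-h}P_t$. Exactly $k_t-h$ columns remain to the left of this one,
namely its predecessors in the block. The expansion thus deletes the
column with pivot $i$ and produces the factor $(-1)^{k_t-h}V_t$ of
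\eqref{eq:gamma}.

The columns required for the $n$ expansions are those of the blocks
$t<j$, which are present, and the last $\ell$ columns of block $j$.
One of the latter is missing exactly when $\ell\ge1$ and
$s_j+k_j\ge n+r$, that is, when $1\le\ell\le k_j-r$. The determinant is
then zero. In all other cases the $n$ factors multiply to $\gamma_n$, and
we are left with the last $r$ rows and the columns of $U_1,\dots,U_r$.
\end{proof}

\begin{Example}
Let $k_0=0$, $k_1=2$, $n=3$ and $r=2$. After the change of basis, the
first three rows are
\[
\begin{array}{c|ccc|c}
P_0&P_1&zP_1&z^2P_1&P_2\\ \hline
V_0&0&0&0&0\\
{*}&0&0&V_1&0\\
{*}&0&V_1&{*}&0
\end{array}
\]
They produce the factors $V_0$, $V_1$, $-V_1$, and the columns of
$U_1=P_1$ and $U_2=P_2$ remain.
\end{Example}

\section{A direct proof of Theorems \ref{th:1}--\ref{th:-1}}\label{sec:proof}

From \eqref{eq:gamma} we read off
\begin{equation}\label{eq:gammablock}
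\gamma_{s_j+k_j}=(-1)^{\binom{k_j+1}{2}}V_j^{k_j}\gamma_{s_j},\qquad
\gamma_{s_{j+1}}=V_j\,\gamma_{s_j+k_j}.
\end{equation}
Hence
\[
\gamma_{s_j}=(-1)^{\epsilon_j}\prod_{t<j}V_t^{k_t+1}
=(-1)^{\epsilon_j}\prod_{t<j}v_t^{\,s_j-s_t}.
\]
So the case $r=0$ of Theorem~\ref{th:border} is \eqref{eq:H0}, and
$\gamma_{s_j}=H_{s_j}$.

Let $\pi_i(Q)$ be the coefficient of $z^i$ in $Q$, and let
$\mu_i(Q):=\cL(z^{-i}Q)$. Moving the last $r$ rows of the bordered
determinant to the top, we get
\begin{equation}\label{eq:shifts}
\begin{aligned}
H_n^{(r)}&=(-1)^{rn}D_n(\pi_0,\dots,\pi_{r-1}),\\
H_{n+r}^{(-r)}&=(-1)^{rn}D_n(\mu_r,\dots,\mu_1).
\end{aligned}
\end{equation}
Indeed, in the first case these rows form the matrix $(I_r\ \,0)$, and in
the second case they extend the Hankel matrix upwards.

\subsection{Proof of Theorems \ref{th:1} and \ref{th:-1}}

Apply Theorem~\ref{th:border} to \eqref{eq:shifts} with $r=1$ and
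$n=s_j+\ell$. Both $H_n^{(1)}$ and $H_{n+1}^{(-1)}$ vanish for
$1\le\ell\le k_j-1$. For $\ell\in\{0,k_j\}$ we have $U_1=P_j$, so that
Lemma~\ref{lem:orth} and \eqref{eq:at0} give
\begin{align*}
H_n^{(1)}&=(-1)^n\gamma_nP_j(0)=(-1)^{n+j}\gamma_nR_j,\\
H_{n+1}^{(-1)}&=(-1)^n\gamma_nN_j(0)=(-1)^{n+j+1}v_0\gamma_nE_j.
\end{align*}
At $n=s_j$ these are the first formulas of the two theorems.
By \eqref{eq:gammablock}, passing from $n=s_j$ to $n=s_j+k_j$ multiplies
$(-1)^n\gamma_n$ by $(-1)^{\binom{k_j}{2}}V_j^{k_j}$, which gives the
second ones. \qed

\subsection{Proof of Theorem \ref{th:2}}

Now take $r=2$ and $n=s_j+\ell$. The vanishing statement of
Theorem~\ref{th:border} is part (3). For the other values of $\ell$,
\[
H_n^{(2)}=\gamma_n\bigl(U_1(0)U_2'(0)-U_1'(0)U_2(0)\bigr),
\]
where $(U_1,U_2)$ is $(P_j,zP_j)$ if $\ell<k_j$, and $(P_j,P_{j+1})$ if
$\ell=k_j$. With $W_j:=P_j(0)P_{j+1}'(0)-P_j'(0)P_{j+1}(0)$, this says
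\begin{equation}\label{eq:H2}
H_n^{(2)}=
\begin{cases}
\gamma_nR_j^2&\text{if $k_j\ge1$ and $\ell\in\{0,k_j-1\}$},\\
\gamma_nW_j&\text{if $\ell=k_j$}.
\end{cases}
\end{equation}
Substituting $P_{j+1}=\Theta_jP_j-v_jP_{j-1}$ in the definition of $W_j$,
we obtain
\begin{equation}\label{eq:W}
W_j=d_{j+1}R_j^2+v_jW_{j-1},\qquad W_{-1}=0.
\end{equation}

\noindent{\it Proof of (2).}
By \eqref{eq:W}, the sum in \eqref{eq:2d} is $W_j$. So \eqref{eq:2d} is
the case $\ell=k_j=0$ of \eqref{eq:H2}.

\medskip
\noindent{\it Proof of (1).}
Formula \eqref{eq:2a} is the case $\ell=0$ of \eqref{eq:H2}.
Put $m=s_j+k_j$, so that $\gamma_m=-V_j\gamma_{m-1}$ by \eqref{eq:gamma}.
Since $\binom{k_j+1}{2}-\binom{k_j-1}{2}$ is odd, \eqref{eq:gammablock}
gives $\gamma_{m-1}=(-1)^{\binom{k_j-1}{2}}V_j^{k_j-1}\gamma_{s_j}$, and
\eqref{eq:2b} follows from \eqref{eq:H2}. Finally, by \eqref{eq:H2} and
\eqref{eq:W},
\[
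H_m^{(2)}=\gamma_md_{j+1}R_j^2+\gamma_mv_jW_{j-1}.
\]
The first term equals
$c_{j+1,k_j-1}V_j\gamma_{m-1}R_j^2=c_{j+1,k_j-1}V_jH^{(2)}_{m-1}$.
The second is zero for $j=0$. For $j\ge1$, by \eqref{eq:gammablock} and
$V_{j-1}v_j=V_j$, it equals
\[
(-1)^{\binom{k_j+1}{2}}V_j^{k_j+1}\,\gamma_{s_{j-1}+k_{j-1}}W_{j-1},
\]
which is $\Delta_j$ by \eqref{eq:H2}. This proves \eqref{eq:2c}. \qed

\begin{Remark}
Formula \eqref{eq:shifts} holds for all $r\ge0$. Hence
Theorem~\ref{th:border} reduces $H_n^{(r)}$ and $H_{n+r}^{(-r)}$ to
determinants of order $r$, for every $n$ and every $F$. Likewise, the
border $c\pi_0+\mu_1$, where $c\in\setF$, gives \cite[Corollary~2.4]{HY}:
the determinant $H_{n+1}(c+xF)$ equals $(-1)^{n+j}\gamma_n(cR_j-v_0E_j)$
for $n\in\{s_j,s_j+k_j\}$, and is zero for $s_j<n<s_j+k_j$.
\end{Remark}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{Han and Yang's algebraic proof}
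The closest earlier argument is \cite[Section 4]{HY}. The polynomials
$P_j$ and the cases $i\ge0$ of Lemma~\ref{lem:orth} appear there, and a
row operation with $P_j$ is used for Theorem~\ref{th:2}(3). The basis
$z^eP_t$ occurs in \cite[Proposition 4.3]{HY}, where it serves to compute
one entry of an inverse Hankel matrix. It is applied there to both rows
and columns, so that the moments $\cL(z^mP_t^2)$ have to be determined.
We apply it to the columns only, and we need only the first nonzero entry
of each column. No matrix is inverted, which is why the orders $n$ with
$H_n=0$ need no separate treatment.

\subsection*{Formal orthogonal polynomials}
Lemma~\ref{lem:orth} expresses the Pad\'e property of the convergents of
a P-fraction \cite{Magnus1962}, and writing the remainder as a product of
tails is a standard device. For the associated polynomials and
factorizations of Hankel matrices with singular leading minors, see Gragg
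and Lindquist \cite{GL} and Draux \cite{Draux}.

\subsection*{Frobenius' and Cigler's theorems}
For $r=1$ and $\lambda_1(Q)=Q(y)$, the determinant $D_n(\lambda_1)$ is
the Hankel polynomial in $y$. Frobenius \cite{Frobenius} showed, for real
sequences, that it vanishes for $s_j<n<s_j+k_j$, and that the polynomials
with $n=s_j$ and $n=s_j+k_j$ are proportional; we follow the account of
Bakan and Berg \cite[Section 3]{BB}. Cigler \cite[Theorem~3.2]{Cigler}
proved this by column operations for a class of $C$-fractions, with the
constant given up to sign. Theorem~\ref{th:border} extends these
statements to any number of arbitrary border rows, with exact constants.

\subsection*{Christoffel's formula}
If all $k_j$ are zero, then $U_\beta=P_{n+\beta-1}$. When the
$\lambda_\alpha$ are point evaluations, Theorem~\ref{th:border} is then a
form of the determinant identity behind Christoffel's theorem on
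orthogonal polynomials. Krattenthaler \cite{Kratt2021} gives proofs and
traces its history, including the work of Lascoux and of Elouafi; see
\cite{Kratt2021U} for Uvarov's rational version. The idea of trading a
shift by $r$ for a determinant of order $r$ comes from this identity.
The point of the present note is that it survives the vanishing of Hankel
determinants, once the pivots are taken in reverse order within each
block, and that it then contains all three theorems of Han and Yang.

\end{document}
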